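\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\al}{\alpha}
\newcommand{\pl}{\partial}
\newcommand{\iy}{\infty}
\newcommand{\vr}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof#1:\/} }
\newcommand{\remark}{\medskip\noindent\underline{\it Remark:\/} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Velocity correlation of a single level for the orthogonal and symplectic ensembles}
\author{Claude}
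\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\vspace*{1cm}

The eigenvalues of a large random matrix depending on a parameter trace out curves which repel each other. One can observe these curves at a {\em fixed energy}, or one can follow a {\em single level}. The first point of view leads to correlation functions of the density, which have been computed exactly; see \cite{Ha,LPS}. The second is harder, because recognizing the same level at two values of the parameter amounts to counting all the levels below it.

The basic quantity of the second kind is the correlation $c(u)$ between the velocities of one level at parameter distance $u$. It was proposed in 1993 as a universal signature of quantum chaos \cite{SzA,SA}. Its behavior for large and for small $u$ was predicted in \cite{Beenakker,Guarneri}, and Smolyarenko and Simons \cite{SS1,SS2} expressed it through a Fredholm determinant for the unitary ensemble, where the eigenvalues are free fermions. For the orthogonal and symplectic ensembles no formula seems to have been found; see the survey \cite{Zakrzewski}. Experiments with time-reversal symmetry have therefore been compared with simulations \cite{Barth}. In this paper we compute $c(u)$ for these two ensembles, together with the whole distribution of the shift of a level. The answer is given by {\em Fredholm Pfaffians} on $(-1,1)$.

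Throughout, $\beta=1,2,4$ refers to the orthogonal, unitary and symplectic cases, and $g:=\beta/2$.

\bigbreak

The {\bf first question} is to find the law of the current for Dyson's Brownian motions \cite{Dyson} on a circle of length $N$,
\begin{equation}\label{circle}
d\xi_i=dB_i+g\sum_{j\neq i}\frac{\pi}{N}\cot\frac{\pi(\xi_i-\xi_j)}{N}\,dt,\qquad 1\le i\le N,
\end{equation}
started in equilibrium. We lift the particles to $\BR$, with $\xi_i<\xi_{i+1}$ and $\xi_{i+N}=\xi_i+N$ for $i\in\BZ$. The {\em displacement} of a tagged particle and the {\em current} through the segment from $(0,0)$ to $(y,t)$ are
\begin{align*}
X_N(t)&:=\xi_1(t)-\xi_1(0),\\
J_N(y,t)&:=\#\{i:\xi_i(0)>0,\ \xi_i(t)\le y\}-\#\{i:\xi_i(0)\le 0,\ \xi_i(t)>y\}.
\end{align*}
For $t>0$, set
$$
\zeta:=e^{2\pi i\al},\qquad f(k):=\exp\Bigl(-i\pi gyk-\frac{\pi^2g^2}{2}\,tk^2\Bigr),
$$
and let $\sqrt f$ be obtained by halving the exponent. We define three functions $G_\beta(\al;y,t)$. All contours run from left to right, and the terms $r=0$ equal $1$.

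\medskip\noindent\underline{For $\beta=1$}, take the branch of $\sqrt{k^2-1}$ on $\BC\setminus[-1,1]$ which behaves like $k$ at infinity, and set
$$
\psi_p(k):=\frac{f(k)}{4\pi(k-p)\sqrt{k^2-1}},\qquad U_\pm(p):=\int_{\BR\pm i}\psi_p(k)\,dk,
$$
$$
I_\pm(p,q):=\iint_{(\BR\pm i)^2}\sgn(k-k')\,\psi_p(k)\psi_q(k')\,dk\,dk',
$$
$$
U_0(p):=\frac1{2\pi}\int_{\BR\setminus[-1,1]}\frac{f(k)\,dk}{(k-p)\,|k^2-1|^{1/2}}.
$$
In terms of the skew-symmetric kernel
$$
D_1(p,q):=\sum_\pm\Bigl\{(1-\zeta^{\pm2})I_\pm(p,q)+(1-\zeta^{\pm1})\bigl(U_\pm(p)U_0(q)-U_0(p)U_\pm(q)\bigr)\Bigr\},
$$
define
\begin{equation}\label{G1}
G_1:=\sum_{r\ge0}\frac1{r!}\int_{(-1,1)^r}
\Pf\left[\begin{pmatrix}D_1&\pl_qD_1\\ \pl_pD_1&\pl_p\pl_qD_1\end{pmatrix}(p_i,p_j)\right]_{i,j=1}^r
\prod_{i=1}^r\frac{1-p_i^2}{f(p_i)^2}\,dp_i .
\end{equation}

\noindent\underline{For $\beta=4$}, set
$$
D_4(p,q):=\frac{p-q}{16\pi^2}\sum_\pm(1-\zeta^{\pm1})\int_{\BR\pm i}\frac{(1-k^2)f(k)\,dk}{(k-p)^2(k-q)^2},
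$$
\begin{equation}\label{G4}
G_4:=\sum_{r\ge0}\int_{-1<p_1<\dots<p_{2r}<1}\Pf\bigl[D_4(p_i,p_j)\bigr]_{i,j=1}^{2r}
\prod_{i=1}^{2r}\frac{dp_i}{\sqrt{1-p_i^2}\,\sqrt{f(p_i)}} .
\end{equation}

\noindent\underline{For $\beta=2$}, let $G_2:=\det(I+D_2)_{L^2(-1,1)}$, with
$$
D_2(p,q):=\frac1{4\pi^2f(q)}\sum_\pm(1-\zeta^{\pm1})\int_{\BR\pm i}\frac{f(k)\,dk}{(k-p)(k-q)} .
$$

\begin{theorem}\label{thm1}
Let $\beta=1,2$ or $4$ and $t>0$. The series defining $G_\beta$ converges absolutely and is entire in $(\al,y)$. For real $\al,y$, and $N\to\iy$ through even integers,
$$
\lim\BE\, e^{2\pi i\al J_N(y,t)}=G_\beta(\al;y,t).
$$
Moreover $X_N(t)$ converges in law to a variable $X(t)$ with density $\frac12\pl_y^2\Phi_\beta(y,t)$, where
\begin{equation}\label{Phi}
\Phi_\beta(y,t):=\int_0^1\frac{2-G_\beta(\al;y,t)-G_\beta(-\al;y,t)}{4\sin^2\pi\al}\,d\al=\BE\,|X(t)-y| .
\end{equation}
\end{theorem}

The case $\beta=2$ is the one treated in \cite{SS1,SS2}; we keep it because it comes with no extra work. For the tagged particle and the current at large times, see \cite{Spohn,DKM,OS}. Theorem \ref{thm1} gives their laws at every time.

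\bigbreak

The {\bf second question} is the one about matrices. Let $H_1,H_2$ be independent self-adjoint $N\times N$ matrices with real, complex or quaternion entries, and with density proportional to $\exp(-\frac12\sum|H_{ij}|^2)$. Let $\lambda_1(\varphi)\le\dots\le\lambda_N(\varphi)$ be the eigenvalues of
$$
H(\varphi):=H_1\cos\varphi+H_2\sin\varphi .
$$
The scaling of \cite{SA}, which gives unit mean spacing at the center of the spectrum and unit mean square velocity, is
$$
E_j(u):=d\,\lambda_j(u/d),\qquad d:=\frac1\pi\sqrt{N/g}.
$$
As is customary, we average over a band of central levels. Fix integers $M=M_N$ with $N^{2/3}\le M=o(N)$, and pick a label $\kappa$ uniformly in $\{j:|j-N/2|\le M\}$, independently of the matrices.

\begin{theorem}\label{thm2}
Let $\beta=1,2$ or $4$ and $N\to\iy$. For $u\ne0$, the \underline{shift} $E_\kappa(u)-E_\kappa(0)$ converges in law, and the limit has density $\frac12\pl_y^2\Phi_\beta(y,u^2)$. The \underline{velocity correlation} $\BE\,E'_\kappa(0)E'_\kappa(u)$ converges locally uniformly on $\BR$ to a continuous function $c_\beta(u)$, given for $u\neq0$ by
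\begin{equation}\label{c}
c_\beta(u)=\frac12\,\frac{d^2}{du^2}\int_\BR\bigl(\Phi_\beta(y,u^2)-|y|\bigr)\,dy .
\end{equation}
\end{theorem}

For $\beta=1,4$ there is no Karlin--McGregor formula for the transition density, and the Pfaffians do not come from the positions of the particles. They come from their {\em momenta}. In section 2, the generating function of the current is written, for every $\beta\geq1$, as the partition function of a discrete log-gas of momenta. There $y$ and $t$ are the coefficients of a quadratic potential, and $\al$ only translates the lattice. Poisson summation then isolates the dependence on $\al$ and leads to the limit $N\to\iy$ (sections 3 and 4). Section 5 carries the result over to matrices by a coupling.

\section{The current and the tagged particle}

For $\beta\ge1$, equation (\ref{circle}) has a unique strong solution, and the particles never collide \cite{CL}. Taken modulo a common translation by $N$, the process is reversible for the density proportional to $\prod_{i<j}|z_i-z_j|^\beta$, where $z_j:=e^{2\pi i\xi_j/N}$. This is the equilibrium meant above. We write
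$$
G^{(N)}(\al):=\BE\,e^{2\pi i\al J_N(y,t)} .
$$
The reduction of a single level to a counting problem is also the starting point of \cite{SS1}. We use it in the following form.

\begin{proposition}\label{palm}
For every $\beta\ge1$,
\begin{equation}\label{abs}
\BE|X_N(t)-y|=\BE|J_N(y,t)|=\int_0^1\frac{2-G^{(N)}(\al)-G^{(N)}(-\al)}{4\sin^2\pi\al}\,d\al ,
\end{equation}
and $\BE(X_N(t)-X_N(t'))^2\le|t-t'|$. For $\beta=1,2,4$, one has $\sup_N\BE J_N(y,t)^2<\iy$.
\end{proposition}

\pf{} The particles keep their order, so one of the two sets defining $J_N$ is empty, and $|J_N|$ is the sum of their cardinalities. By rotation invariance, $\xi_i(0)$ is uniform modulo $N$ and independent of $\xi_i(t)-\xi_i(0)$. The latter has the law of $X:=X_N(t)$. Hence
$$
\BE|J_N|=\int_0^\iy\BP(x+X\le y)\,dx+\int_{-\iy}^0\BP(x+X>y)\,dx=\BE|X-y| .
$$
The second equality in (\ref{abs}) is Fej\'er's integral $|J|=\int_0^1\sin^2(\pi\al J)/\sin^2(\pi\al)\,d\al$, for $J\in\BZ$.

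Let $F$ be a smooth function on $\BR^N$ with $N$-periodic gradient. By reversibility, $F(\xi(t))-F(\xi(0))$ is half the difference of the forward and the backward It\^o martingales \cite{LZ}. Its second moment is therefore at most $t\,\BE|\nabla F|^2$. The choice $F=\xi_1$ and stationarity give the bound for $X_N$.

Next let $\chi$ be smooth, equal to $1$ on $(-\iy,0]$ and to $0$ on $[1,\iy)$. The same argument bounds the second moment of $\sum_{i\in\BZ}[\chi(\xi_i(t))-\chi(\xi_i(0))]$ by $t\int\chi'^2$. This sum differs from $J_N$ by at most the number of particles in $[-|y|-1,|y|+1]$ at time $0$ plus that number at time $t$. These have bounded second moments, since the two-point functions of the three circular ensembles are bounded uniformly in $N$ \cite{Mehta}. \qed

\section{The current as a discrete log-gas}

Set
$$
L:=\frac{gN}2,\qquad K:=\frac{g(N-1)}2,\qquad m_j:=K-g(j-1)\quad(1\le j\le N),
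$$
$$
W(\ell):=\frac1{\Gamma(1+K-\ell)^2\,\Gamma(1+K+\ell)^2},\qquad
\Delta_g(\ell):=\prod_{i<j}\frac{(\ell_i-\ell_j)\,\Gamma(\ell_i-\ell_j+g)}{\Gamma(\ell_i-\ell_j+1-g)} .
$$
To a signature $\mu=(\mu_1\ge\dots\ge\mu_N)\in\BZ^N$ attach the momenta
$$
\ell_j:=\mu_j+m_j-\al .
$$

\begin{proposition}\label{gas}
For every $\beta\ge1$, every $N$ and real $\al$,
\begin{equation}\label{sum}
G^{(N)}(\al)=\sum_\mu\frac{\Delta_g(\ell)}{\Delta_g(m)}\prod_{j=1}^N\frac{W(\ell_j)\,f(\ell_j/L)}{W(m_j)\,f(m_j/L)} .
\end{equation}
\end{proposition}

The proof uses three known facts about the Jack Laurent polynomials $P_\mu(z)$ with parameter $1/g$; see \cite[VI.10]{Macdonald} and \cite[Chapters 11, 12]{Forrester}. Brackets denote the equilibrium average.

(i) The $P_\mu$ form an orthogonal basis of the square-integrable symmetric functions, and $P_\mu$ is homogeneous of degree $|\mu|=\sum\mu_j$. It is an eigenfunction of the generator of (\ref{circle}), with eigenvalue $-2\pi^2N^{-2}\sum_j((\mu_j+m_j)^2-m_j^2)$.

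(ii) The evaluation and norm formulas give
$$
P_\mu(1,\dots,1)^2\big/\langle|P_\mu|^2\rangle=\Delta_g(\mu+m)/\Delta_g(m).
$$

(iii) The Kadell--Kaneko integral \cite{Kadell,Kaneko}, in its form on the circle, states that for $\re(a+b)>-1$,
\begin{multline*}
\Bigl\langle P_\mu\prod_j(1-z_j)^a(1-z_j^{-1})^b\Bigr\rangle\\
=(-1)^{|\mu|}P_\mu(1,\dots,1)\prod_{j=1}^N\frac{\Gamma(1+a+b+g(j-1))\,\Gamma(1+g(j-1))}{\Gamma(1+b+g(j-1)-\mu_j)\,\Gamma(1+a+g(N-j)+\mu_j)} .
\end{multline*}
It extends from partitions to signatures, because replacing $(a,b)$ by $(a+1,b-1)$ multiplies the integrand by $\prod(-z_j)$.

\pf{ of Proposition \ref{gas}} Up to an additive constant, the largest label of a particle in $(-\iy,y]$ is
$$
h(y,\xi):=\sum_{j=1}^N\Bigl\lfloor\frac{y-\xi_j}N\Bigr\rfloor .
$$
Thus $J_N(y,t)=h(y,\xi(t))-h(0,\xi(0))$. Expand in $L^2$ the unimodular function
$$
\phi(z):=\prod_j(1-z_j)^\al(1-z_j^{-1})^{-\al}=\sum_\mu a_\mu P_\mu(z).
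$$
For $z_j=e^{i\vartheta}$ with $0<\vartheta<2\pi$, its $j$-th factor equals $e^{i\al(\vartheta-\pi)}$. It follows that
\begin{align*}
e^{2\pi i\al h(y,\xi)}&=e^{-i\pi\al N}\,\phi(e^{-2\pi iy/N}z)\prod_je^{2\pi i\al(y-\xi_j)/N}\\
&=e^{-i\pi\al N}\sum_\mu a_\mu\,e^{-2\pi iy\sum\ell_j/N}\,\Psi_\mu(\xi),
\end{align*}
where $\Psi_\mu(\xi):=P_\mu(z)e^{-2\pi i\al\sum\xi_j/N}$.

The drifts in (\ref{circle}) add up to zero. By (i), $\Psi_\mu$ is therefore a bounded eigenfunction for the lifted process, with eigenvalue $-2\pi^2N^{-2}\sum(\ell_j^2-m_j^2)$. Conditioning on $\xi(0)$, and using orthogonality and $\sum m_j=0$, we find
$$
G^{(N)}(\al)=\sum_\mu|a_\mu|^2\langle|P_\mu|^2\rangle\prod_j\frac{f(\ell_j/L)}{f(m_j/L)} .
$$
Now $|a_\mu|^2\langle|P_\mu|^2\rangle=|\langle P_\mu\bar\phi\rangle|^2/\langle|P_\mu|^2\rangle$. Apply (iii) with $a=-\al$, $b=\al$. Its denominators become $\Gamma(1+K-\ell_j)\Gamma(1+K+\ell_j)$, and its numerators multiply to $\prod\Gamma(1+K-m_j)\Gamma(1+K+m_j)$. Together with (ii), this is (\ref{sum}). \qed

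\remark Expansion in Jack polynomials is the method used for the density correlations in \cite{Ha,LPS}. For $f=1$, the terms of (\ref{sum}) form one of Olshanski's $zw$-measures \cite{Olshanski}; see also \cite{Neretin}. Discrete gases of this type are known to be Pfaffian for $g=\frac12$ and $g=2$; see \cite{BS}.

\section{The limit for $\beta=2$ and $\beta=4$}

In this section and the next, $\al,y$ and $t>0$ are fixed, and constants may depend on them. We write $A\doteq B$ if $A-B=O(e^{-cN^{3/2}})$ for some $c>0$. Consider a determinant or Pfaffian of size $O(N)$, with entries bounded by a power of $N$. Its derivatives in the entries are $e^{O(N\log N)}$. Errors of the above size in the entries may therefore be dropped, even in the presence of a prefactor $e^{O(N)}$.

Let $\sinc x:=\sin(\pi x)/(\pi x)$.

\begin{lemma}\label{poisson}
Let $Q$ be $f$ times a fixed polynomial. Uniformly for $n,n'\in[-L,L]$ with $n-n'\in\BZ$,
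$$
\sum_{\ell\in n-\al+\BZ}Q\Bigl(\frac\ell L\Bigr)\sinc(\ell-n)\sinc(\ell-n')\doteq
Q\Bigl(\frac nL\Bigr)\delta_{nn'}+\frac{(-1)^{n-n'}}LV_Q\Bigl(\frac nL,\frac{n'}L\Bigr),
$$
where
$$
V_Q(p,q):=\frac1{4\pi^2}\sum_\pm(1-\zeta^{\pm1})\int_{\BR\pm i}\frac{Q(k)\,dk}{(k-p)(k-q)} .
$$
\end{lemma}

\pf{} The summand $F(\ell)$ is entire, with Gaussian decay in horizontal strips. By Poisson's formula the sum equals
$$
\sum_{j\in\BZ}\zeta^jF^{(j)},\qquad F^{(j)}:=\int_\BR F(\ell)e^{2\pi ij(\ell-n)}d\ell .
$$
For $\al=0$ it equals $Q(n/L)\delta_{nn'}$, so it suffices to compute $\sum_{j\ne0}(\zeta^j-1)F^{(j)}$.

For $\pm j\ge1$, move the contour to $\im\ell=\pm L\sqrt N$ and write
\begin{equation}\label{sin}
\sin^2\pi(\ell-n)=-\tfrac14e^{\mp2\pi i(\ell-n)}\bigl(1-e^{\pm2\pi i(\ell-n)}\bigr)^2 .
\end{equation}
On this contour $\int|Q(\ell/L)||d\ell|=e^{O(N)}$, whereas $|e^{\pm2\pi i\ell}|=e^{-2\pi L\sqrt N}$. Hence $\sum_{|j|\ge2}|F^{(j)}|\doteq0$, and in $F^{(\pm1)}$ the last factor of (\ref{sin}) may be replaced by $1$. Setting $\ell=Lk$ and returning to $\im k=\pm1$ gives the statement. \qed

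Let $\Delta(w):=\prod_{a<b}(w_a-w_b)$. For an integer $n\geq 1$, set
$$
\nu_a:=\frac{n+1}2-a\quad(1\le a\le n),\qquad W_n(w):=\frac1{\Gamma(\frac{n+1}2-w)\,\Gamma(\frac{n+1}2+w)} .
$$
By the reflection formula, $\sinc(w-\nu_a)/W_n(w)$ is a polynomial of degree $n-1$. Normalizing at $w=\nu$, we get
\begin{equation}\label{cauchy}
\det\bigl[\sinc(w_b-\nu_a)\bigr]_{a,b=1}^n=\frac{\Delta(w)}{\Delta(\nu)}\prod_{b=1}^n\frac{W_n(w_b)}{W_n(\nu_b)} .
\end{equation}

\begin{proposition}\label{lim24}
For $\beta=2$ and $\beta=4$, one has $G^{(N)}(\al)\to G_\beta(\al;y,t)$.
\end{proposition}

\pf{} \underline{Case $\beta=2$}: Here $\Delta_g=\Delta^2$ and $W=W_N^2$. Use (\ref{cauchy}) with $n=N$, the Cauchy--Binet formula and Lemma \ref{poisson} with $Q=f$. After conjugating away the signs,
$$
G^{(N)}\doteq\det\bigl[\delta_{ab}+L^{-1}D_2(m_a/L,m_b/L)\bigr]_{a,b=1}^N .
$$
The points $m_a/L$ fill $(-1,1)$ with spacing $1/L$, and $D_2$ is continuous on $[-1,1]^2$. So the determinant tends to $G_2$.

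\medskip\noindent\underline{Case $\beta=4$}: Here $L=N$, and
$$
\Delta_g(\ell)=\Delta\bigl(\ell_1+\tfrac12,\ell_1-\tfrac12,\dots,\ell_N+\tfrac12,\ell_N-\tfrac12\bigr),
$$
$$
W(\ell)=(N^2-\ell^2)\,W_{2N}(\ell+\tfrac12)\,W_{2N}(\ell-\tfrac12).
$$
Since $\Delta_g$ vanishes when two momenta differ by $1$, the sum (\ref{sum}) may run over all $\ell_1>\dots>\ell_N$ in $\BZ-\al$. Put $Q(k):=(1-k^2)f(k)$ and $Q_a:=Q(1-a/N)$. By (\ref{cauchy}) with $n=2N$ and by (\ref{A1}),
$$
G^{(N)}=\frac{\Pf A}{Q_1Q_3\cdots Q_{2N-1}},
$$
where, for $1\le a,b\le2N$,
$$
A_{ab}=\sum_{\ell\in\BZ-\al}Q(\ell/N)\sinc(\ell+\tfrac12-\nu_a)\sinc(\ell-\tfrac12-\nu_b)-(a\leftrightarrow b).
$$
Lemma \ref{poisson} gives $A\doteq A^0+A^1$. The matrix $A^0$ is skew-symmetric and tridiagonal, with $A^0_{a,a+1}=Q_a$. With $p_a:=\nu_a/N$ and $\delta:=1/(2N)$,
\begin{align*}
A^1_{ab}&=\frac{(-1)^{a+b}}N\bigl(V_Q(p_a+\delta,p_b-\delta)-V_Q(p_a-\delta,p_b+\delta)\bigr)\\
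&=(-1)^{a+b}\Bigl(\frac2N\Bigr)^2\bigl(D_4(p_a,p_b)+O(N^{-2})\bigr),
\end{align*}
because $(\pl_p-\pl_q)V_Q=4D_4$.

Expand $\Pf(A^1+A^0)$ by (\ref{A3}). A set $I=\{a_1<\dots<a_{2r}\}$ contributes only if its complement is a disjoint union of pairs $\{a,a+1\}$, that is, if $a_i\equiv i\pmod2$. The signs in $A^1$ reduce the sign in (\ref{A3}) to $(-1)^r$, which disappears when the $p_{a_i}$ are listed in increasing order. With that order, the contribution of $I$ to $G^{(N)}$ is
\begin{equation}\label{term4}
\Bigl(\frac2N\Bigr)^{2r}\Pf\bigl[D_4(p_a,p_b)+O(N^{-2})\bigr]_{a,b\in I}\ \prod_{i=1}^rR(a_{2i-1},a_{2i}),
\end{equation}
where
$$
R(a,b):=\frac{Q_{a+1}Q_{a+3}\cdots Q_{b-2}}{Q_aQ_{a+2}\cdots Q_{b-1}}
=\frac1{\sqrt{Q_a}\sqrt{Q_{b-1}}}\prod_{\substack{a<c<b\\ c\text{ even}}}\Bigl(\frac{Q_c^2}{Q_{c-1}Q_{c+1}}\Bigr)^{1/2}.
$$
One computes
$$
\frac{Q_c^2}{Q_{c-1}Q_{c+1}}=\frac{c^2}{c^2-1}\cdot\frac{(2N-c)^2}{(2N-c)^2-1}\cdot e^{4\pi^2t/N^2}.
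$$
So the product over $c$ is bounded, and it tends to $1$ when $p_a,p_b$ stay away from $\pm1$. In particular $|R(a,b)|\le C(1-p_a^2)^{-1/2}(1-p_b^2)^{-1/2}$.

Each $p_{a_i}$ runs through a grid of spacing $2/N$. For fixed $r$, the sum of (\ref{term4}) over $I$ is thus a Riemann sum with an integrable majorant, and it tends to the $r$-th term of (\ref{G4}). By Hadamard's inequality it is at most $C^r(2r)^{r/2}/(2r)!$ in modulus, so we may sum over $r$. \qed

\section{The limit for $\beta=1$}

Now $N$ is even, $L=N/4$, $K=(N-1)/4$ and $\Delta_g=\Delta$. We put
$$
p_a:=\frac{m_a}L=1-\frac{2a-1}N,\qquad k:=\frac\ell L,\qquad\gamma(x):=\frac{\Gamma(x)}{\Gamma(x+\frac12)} .
$$
The reflection formula gives $\gamma(x)=\cot(\pi x)\gamma(\frac12-x)$. With Stirling's formula, this shows that $\gamma(x)=x^{-1/2}(1+O(1/|\im x|))$ for $|\im x|\ge1$. For real $x\ge\frac12$, the function $x^{1/2}\gamma(x)$ lies between positive constants and tends to $1$ at infinity.

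Let $\Pi(\ell):=\prod_a(\ell-m_a)$, and define the entire functions
$$
F_a(\ell):=\frac{W(\ell)f(k)}{W(m_a)f(p_a)}\cdot\frac{\Pi(\ell)}{(\ell-m_a)\Pi'(m_a)},\qquad F_a(m_b)=\delta_{ab}.
$$
The general term of (\ref{sum}) is $\det[F_a(\ell_j)]$. The sum runs over all $\ell_1>\dots>\ell_N$ lying alternately in $K-\al+\BZ$ and in $K-\al+\frac12+\BZ$. By (\ref{A2}) and Lemma \ref{alt},
\begin{equation}\label{omega}
G^{(N)}=\Pf\omega(\al),\quad
\omega_{ab}(\al):=\sum_{\ell\in K-\al+\BZ}\ \sum_{s=\frac12,\frac32,\dots}\bigl(F_a(\ell)F_b(\ell-s)-F_b(\ell)F_a(\ell-s)\bigr).
\end{equation}
For $\al=0$, the point $\ell$ is in $K+\BZ$ and $\ell-s$ is in $-K+\BZ$. Since $W$ vanishes at $\pm(K+1),\pm(K+2),\dots$, only terms with $-K\le\ell-s<\ell\le K$ remain. Thus, for $a<b$,
\begin{equation}\label{omega0}
\omega_{ab}(0)=1\ \text{ if $a$ is odd and $b$ is even},\qquad\omega_{ab}(0)=0\ \text{ otherwise}.
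\end{equation}

We need discrete versions of the functions in the introduction. Set
$$
\sigma_N(k):=L\,\gamma(\ell-K)\,\gamma(\ell+K+\tfrac12),\qquad\psi^N_p(k):=\frac{\sigma_N(k)f(k)}{4\pi(k-p)},
$$
$$
U^N_\pm(p):=\int_{\BR\pm i}\psi^N_p\,dk,\qquad
I^N_\pm(p,q):=\frac1L\sum_{s\in\frac12+\BZ}\sgn(s)\int_{\BR\pm i}\psi^N_p(k)\,\psi^N_q\Bigl(k-\frac sL\Bigr)dk,
$$
$$
U^N_0(p):=\frac1{2\pi L}\sum_{j\ge0}\sum_\pm\frac{\sigma_N(k_j)f(\pm k_j)}{\pm k_j-p},\qquad k_j:=\frac{K+\frac12+j}L=1+\frac{4j+1}N,
$$
$$
c_a:=\frac{(-1)^{a-1}}{L\,\gamma(\frac a2)\,\gamma(\frac{N+1-a}2)\,f(p_a)} .
$$
The estimates for $\gamma$ have three consequences.

(a) $\sigma_N(k)\sqrt{k^2-1}\to1$ uniformly for $|\im k|\ge1$. Since the contours can be moved away from $\BR$, the functions $U^N_\pm$ and $I^N_\pm$ are entire and converge to $U_\pm$ and $I_\pm$, locally uniformly in the complex domain. Also $I^N_\pm$ is skew-symmetric.

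(b) $\sigma_N(k_j)(k_j^2-1)^{1/2}$ is bounded, and tends to $1$ when $k_j$ stays away from $1$. Hence $U^N_0\to U_0$ with all derivatives, locally uniformly on $(-1,1)$. Comparison with an integral gives
\begin{equation}\label{U0}
|U^N_0(p)|+|\pl_pU^N_0(p)|\le C(1-p^2)^{-3/2}.
\end{equation}

(c) $(-1)^{a-1}c_af(p_a)(1-p_a^2)^{-1/2}$ is bounded, and tends to $1$ when $p_a$ stays away from $\pm1$.

\begin{lemma}\label{entries}
With $Z_a:=\frac12+c_aU^N_0(p_a)$,
\begin{align*}
\omega_{ab}(\al)-\omega_{ab}(0)\doteq{}&\sum_\pm(1-\zeta^{\pm2})\,c_ac_b\,I^N_\pm(p_a,p_b)\\
&+\sum_\pm(1-\zeta^{\pm1})\bigl(c_aU^N_\pm(p_a)Z_b-Z_a\,c_bU^N_\pm(p_b)\bigr).
\end{align*}
\end{lemma}

\pf{} \underline{Step 1}: We have $\Pi(\ell)=2^{-N}\Gamma(2\ell+2K+1)/\Gamma(2\ell-2K)$. The duplication and reflection formulas turn this into
\begin{align*}
W(\ell)\Pi(\ell)&=\frac{\sin^2\pi(\ell-K)}{\pi^2}\,\gamma(\ell-K)\,\gamma(\ell+K+\tfrac12)\\
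&=\frac{\sin2\pi(\ell-K)}{2\pi^2}\,\gamma(K-\ell+\tfrac12)\,\gamma(\ell+K+\tfrac12).
\end{align*}
The second line gives $W(m_a)\Pi'(m_a)f(p_a)=1/(\pi Lc_a)$. The first then gives
\begin{equation}\label{Fa}
F_a(\ell)=\frac{4c_a}L\,\sin^2\pi(\ell-K)\ \psi^N_{p_a}(k).
\end{equation}

\noindent\underline{Step 2}: Let $e_j(\ell):=e^{2\pi ij(\ell-K)}$ and $F_a^{(j)}:=\int_\BR F_ae_j\,d\ell$. Moving the contours as in Lemma \ref{poisson}, we get from (\ref{Fa}) and (\ref{sin})
$$
F_a^{(\pm1)}\doteq-c_aU^N_\pm(p_a),\qquad\sum_{|j|\ge2}|F_a^{(j)}|\doteq0 .
$$
Poisson's formula on $K+\frac12\BZ$ then yields $F_a^{(0)}\doteq\frac12\sum_{\ell\in K+\frac12\BZ}F_a(\ell)$. On this lattice $F_a$ vanishes except at $m_a$ and at the points $\pm Lk_j$. Since $W\Pi$ is even, (\ref{Fa}) shows that $F_a^{(0)}\doteq Z_a$.

\medskip\noindent\underline{Step 3}: Apply Poisson's formula to the sum over $\ell$ in (\ref{omega}), and replace $\ell$ by $\ell+s$ in the second product. This gives $\omega_{ab}(\al)=\sum_j\zeta^j\omega_{ab}^{(j)}$, with
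$$
\omega^{(j)}_{ab}=\int_\BR F_a(\ell)e_j(\ell)\sum_{s=\frac12,\frac32,\dots}\bigl(F_b(\ell-s)-(-1)^jF_b(\ell+s)\bigr)\,d\ell .
$$
For odd $j$, the inner sum runs over a full lattice, and equals $\sum_n(-1)^nF_b^{(n)}e_{-n}(\ell)$. So $\omega^{(j)}_{ab}=\sum_n(-1)^nF_a^{(j-n)}F_b^{(n)}$, and by Step 2
$$
\omega_{ab}^{(\pm1)}\doteq F_a^{(\pm1)}F_b^{(0)}-F_a^{(0)}F_b^{(\pm1)} .
$$
For even $j\ne0$, the inner sum is $\sum_{s\in\frac12+\BZ}\sgn(s)F_b(\ell-s)$. Move the contour to $\im k=\sgn(j)\sqrt N$ and use (\ref{sin}) for both factors. Since $e^{2\pi is}=-1$, we get
$$
\omega_{ab}^{(\pm2)}\doteq-c_ac_bI^N_\pm(p_a,p_b).
$$
The same two computations give $\sum_{|j|\ge3}|\omega^{(j)}_{ab}|\doteq0$. The lemma follows on forming $\sum_j(\zeta^j-1)\omega^{(j)}_{ab}$. \qed

\begin{proposition}\label{lim1}
For $\beta=1$ and even $N\to\iy$, one has $G^{(N)}(\al)\to G_1(\al;y,t)$.
\end{proposition}

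\pf{} The constant $\frac12$ in $Z_a$ and the singularities of $U_0$ prevent a termwise estimate like the one for $\beta=4$. We handle both by means of wedge products.

Let ${\cal H}:=\ell^2\oplus\BC\vr$, where $\vr$ is a unit vector, and let $\eta(p):=((p/2)^j)_{j\ge0}\in\ell^2$. Expanding in Taylor series, we obtain a skew-symmetric bilinear form $\Theta_N$ on $\cal H$ with
$$
\Theta_N(\eta(p),\eta(q))=\sum_\pm(1-\zeta^{\pm2})I^N_\pm(p,q),\qquad
\Theta_N(\eta(p),\vr)=\sum_\pm(1-\zeta^{\pm1})U^N_\pm(p).
$$
By (a) and Cauchy's estimates on circles of radius $3$, the form $\Theta_N$ is bounded and converges in norm to the form $\Theta$ built from $I_\pm,U_\pm$. Set
$$
v_N(p):=\eta(p)+U_0^N(p)\vr,\qquad v(p):=\eta(p)+U_0(p)\vr,\qquad w_a:=c_av_N(p_a)+\tfrac12\vr .
$$
Then $D_1(p,q)=\Theta(v(p),v(q))$, and Lemma \ref{entries} reads
$$
\omega_{ab}(\al)\doteq\omega_{ab}(0)+\Theta_N(w_a,w_b).
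$$

Expand the Pfaffian by (\ref{A3}). By (\ref{omega0}) and Lemma \ref{alt}, the minor $\Pf\omega(0)_{I^c}$ is $1$ if $I$ is a disjoint union of pairs $\{a,a+1\}$, and $0$ otherwise. For such $I$, the sign in (\ref{A3}) is $+$. Overlapping pairs may be added freely, since they produce a repeated vector. In the notation of Lemma \ref{wedge}, we obtain
$$
G^{(N)}\doteq{\cal P}(\Theta_N,\Omega_N),\qquad\Omega_N:=\sum_{a=1}^{N-1}w_a\wedge w_{a+1}.
$$
The terms containing $\frac12\vr$ telescope, and so
$$
\Omega_N=-\sum_{a=1}^{N-1}c_ac_{a+1}\int_{p_{a+1}}^{p_a}v_N(p_a)\wedge v_N'(p)\,dp
+\tfrac12\bigl(c_1\eta(p_1)-c_N\eta(p_N)\bigr)\wedge\vr .
$$
The last term is $O(N^{-1/2})$ by (c). On $[p_{a+1},p_a]$ the numbers $1-p^2$ and $1-p_a^2$ are comparable. Because $\vr\wedge\vr=0$, the bound (\ref{U0}) gives
$$
\|c_ac_{a+1}\,v_N(p_a)\wedge v_N'(p)\|\le C(1-p^2)^{-1/2}.
$$
By (b), (c) and dominated convergence,
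$$
\Omega_N\longrightarrow\Omega:=\int_{-1}^1v(p)\wedge v'(p)\,\frac{1-p^2}{f(p)^2}\,dp
$$
in norm, the integral being absolutely convergent. Lemma \ref{wedge} now gives $G^{(N)}\to{\cal P}(\Theta,\Omega)$. Written out, this is the series (\ref{G1}). \qed

\pf{ of Theorem \ref{thm1}} Propositions \ref{lim24} and \ref{lim1} give the limit of $G^{(N)}$. The bounds on the terms of the limiting series hold locally uniformly for complex $\al,y$, so $G_\beta$ is entire. The numerator in (\ref{Phi}) is even and $1$-periodic in $\al$, and vanishes at $\al=0$. It is therefore divisible by $\sin^2\pi\al$, and $\Phi_\beta$ is entire in $y$.

By L\'evy's theorem $J_N$ converges in law. Its second moments are bounded, so $\BE|J_N|\to\Phi_\beta(y,t)$. The $X_N(t)$ also have bounded second moments. By (\ref{abs}), every limit point $X$ satisfies $\BE|X-y|=\Phi_\beta(y,t)$ for all $y$. Two derivatives in $y$ identify its law. \qed

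\remark The terms $r=1$ provide a check on the constants, which is not used below. For $y=0$ and small $t$, they give $\BP(J=\pm1)\approx\sqrt{t/2\pi}$, the value for free Brownian particles. For $\beta=1$, $t\to0$ and then small $y>0$, they give $\BP(J=2)\approx\pi^2y^3/36$, the classical level repulsion of the orthogonal ensemble.

\section{From the circle to Gaussian matrices}

Let $\tilde H_s$ be the stationary matrix Ornstein--Uhlenbeck process with the marginal law of $H_1$ and correlation $e^{-s/2}$. Let $x_1(t)<\dots<x_N(t)$ be the eigenvalues of $\tilde H_{t/d^2}$, multiplied by $d$. They solve
\begin{equation}\label{line}
dx_i=dB_i+b_i\,dt,\qquad b_i=g\sum_{j\ne i}\frac1{x_i-x_j}-\frac{x_i}{2d^2},
\end{equation}
an equation with unique strong solutions \cite{Dyson}, \cite[\S4.3]{AGZ}. The pairs $(H(0),H(\varphi))$ and $(\tilde H_0,\tilde H_s)$ have the same law when $\cos\varphi=e^{-s/2}$. Hence
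\begin{equation}\label{time}
E_\kappa(u)-E_\kappa(0)\ \stackrel{\rm law}{=}\ x_\kappa(t_N)-x_\kappa(0),\qquad t_N:=-2d^2\log\cos\frac ud\ \longrightarrow\ u^2 .
\end{equation}

We use two classical facts about the equilibrium laws for $\beta=1,2,4$. They follow from the explicit correlation kernels and their bulk asymptotics \cite{Mehta,Forrester,DG}.

\medskip\noindent(F1) For the $\xi_j$, and for the $x_j$ in the region $|x|\le N/10$, the correlation functions satisfy $\rho_1,\rho_3\le C$ and $\rho_2(x,x')\le C\min(1,|x-x'|)$. For the $x_j$, one has $\rho_1\to1$ uniformly on $|x|\le3M$.

\medskip\noindent(F2) Averaged over the $x_j$ in $[-M,M]$, the joint law of any fixed number of gaps following $x_j$ converges. Its limit is the same as for the gaps following $\xi_0$.

\medskip
We compare the two dynamics through the monotonicity of the force, a property exploited for the infinite system in \cite{Tsai}. The distant particles must first be removed. For $R\ge1$, split
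$$
\frac1x=\theta(x)+\frac x{x^2+R^2},\qquad\theta(x):=\frac{R^2}{x(x^2+R^2)} .
$$
Then $b_i=g\sum_{j\ne i}\theta(x_i-x_j)+r(x_i)$, where
$$
r(x):=g\re w(x+iR),\qquad w(z):=\sum_j\frac1{z-x_j}-\frac z{2gd^2}.
$$
Also set $T_m:=\sum_{i\le m<j}\theta(x_j-x_i)\geq 0$. The same formulas apply to (\ref{circle}), with $d=\iy$ and symmetric sums over $j\in\BZ$.

\begin{lemma}\label{far}
With $C$ independent of $R$,
$$
\limsup_{N\to\iy}\frac1M\BE\sum_{|x_i|\le2M}|r(x_i)|\le\frac C{\sqrt R},\qquad
\limsup_{N\to\iy}\frac1M\BE\sum_{|x_m|\le2M}T_m\le C_R .
$$
On the circle, $\limsup\BE|r(\xi_i)|\le C/\sqrt R$ and $\limsup\BE\,T_m\le C_R$.
\end{lemma}

\pf{} We use the loop equation together with its second moment, as in \cite{BMP}. Let $z=x+iR$ with $|x|\le2M+1$, and set
$$
h(x'):=\frac1{z-x'},\qquad Y:=\sum_j\frac1{|z-x_j|^2},\qquad A:=\sum_j\bigl(h'(x_j)+2b_jh(x_j)\bigr).
$$
The particles outside $[-N/10,N/10]$ contribute $O(1/N)$ to $Y$. So (F1) gives $\BE Y^2\le CR^{-2}+o(1)$. Partial fractions and $N/d^2=g\pi^2$ yield
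\begin{equation}\label{loop}
A=g(w^2+\pi^2)+(1-g)\sum_jh'(x_j)-\frac{z^2}{4gd^4}.
\end{equation}
Since $2b_j$ is the logarithmic derivative of the equilibrium density, two integrations by parts give
\begin{equation}\label{loop2}
\BE|A|^2=\BE\Bigl[\sum_j|h'(x_j)|^2+2g\sum_{j<l}|h'(x_j)h'(x_l)|+\frac1{d^2}\sum_j|h(x_j)|^2\Bigr].
\end{equation}
Here we used $|h(x_j)-h(x_l)|^2/(x_j-x_l)^2=|h'(x_j)h'(x_l)|$. There are no boundary terms, because the density vanishes at collisions.

The right side of (\ref{loop2}) is at most $CR^{-2}+o(1)$. As $(\re w)^2\le|w^2+\pi^2|$, equation (\ref{loop}) gives $\BE\,r(x)^2\le C/R+o(1)$. On $[x,x+1]$ we have $|r'|\le CY+d^{-2}$, so the same bound holds for $\BE\sup_{[x,x+1]}r^2$. The number of particles in $[x,x+1]$ has a bounded second moment. The Cauchy--Schwarz inequality and a sum over unit intervals give the first estimate.

For the second, the pairs with a point outside $[-N/10,N/10]$ contribute $O(R^2/N)$ to $T_m$. By (F1), the remaining pairs with $i=m$ and with $i<m$ contribute to the expected sum at most
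$$
CM\int_0^\iy\min(1,s)\,\theta(s)\,ds\quad\text{and}\quad CM\int_0^\iy s\,\theta(s)\,ds ,
$$
and both integrals are finite.

On the circle, take $h(x'):=\frac\pi N\cot\frac{\pi(z-x')}N$, and let the sums in $A$, (\ref{loop}) and (\ref{loop2}) run over one period. By the addition formula for the cotangent, both identities hold with $d=\iy$, and $\sum|h'(\xi_j)|\le Y$. The argument is then the same, with $[-2M,2M]$ replaced by a period; pairs at distance more than $N/2$ contribute $O(R^2/N)$ to $T_m$. \qed

\begin{proposition}\label{transfer}
If $t_N\to t>0$, then $x_\kappa(t_N)-x_\kappa(0)$ converges in law to $X(t)$.
\end{proposition}

\pf{} \underline{Step 1}: Each $x_j(0)$ is a $d$-Lipschitz function of a standard Gaussian vector. Outside an event of probability $O(Ne^{-cN^{1/5}})$, all the $x_j(0)$ are therefore within $N^{3/5}=o(M)$ of their means. By symmetry and (F1), the expected number of $x_j(0)\le x$ is $N/2+x+o(M)$ for $|x|\le3M$. Consequently, outside that event,
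$$
x_j(0)=j-N/2+o(M)\quad\text{uniformly for }|j-N/2|\le2M .
$$
So (F2) applies to the gaps following $x_\kappa(0)$.

By Weyl's inequality, up to time $t_N$ no particle moves by more than
$$
d\sup_{s\le t_N/d^2}\|\tilde H_s-\tilde H_0\|,
$$
which is $O(\sqrt N)$ in probability. Fix $n\ge1$. It follows that the event
$$
{\cal G}:=\{\,|x_j(s)|\le2M\ \text{ for all }s\le t_N\text{ and }|j-N/2|\le M+n\,\}
$$
has probability tending to $1$.

\medskip\noindent\underline{Step 2}: Take the circle with $2N$ particles, and set
$$
\delta_i(s):=\bigl(x_{\kappa+i}(s)-x_\kappa(0)\bigr)-\bigl(\xi_i(s)-\xi_0(0)\bigr),\qquad1\le i\le n .
$$
By Step 1, we can couple $(\kappa,x(0))$ with $\xi(0)$ so that $\delta_i(0)\to0$ in probability. Drive $x_{\kappa+i}$ and $\xi_i$ by the same Brownian motion for $1\le i\le n$. The $\delta_i$ are then continuously differentiable.

In the derivative of $\sum_i|\delta_i|$, a pair $1\le j<i\le n$ contributes
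$$
g\,(\sgn\delta_i-\sgn\delta_j)\bigl(\theta(x_{\kappa+i}-x_{\kappa+j})-\theta(\xi_i-\xi_j)\bigr).
$$
The two arguments of $\theta$ are positive and differ by $\delta_i-\delta_j$, and $\theta$ decreases on $(0,\iy)$. So this contribution is $\le0$. The remaining terms give, for almost every $s$,
$$
\frac d{ds}\sum_{i=1}^n|\delta_i|\le g\bigl(T^x_\kappa+T^x_{\kappa+n}+T^\xi_0+T^\xi_n\bigr)
+\sum_{i=1}^n\bigl(|r^x(x_{\kappa+i})|+|r^\xi(\xi_i)|\bigr),
$$
where the superscripts indicate the system.

\medskip\noindent\underline{Step 3}: Integrate over $[0,t_N]$ and take the expectation of the right side on $\cal G$. Both systems are stationary, so Lemma \ref{far} applies at each time. For a bounded $1$-Lipschitz function $\chi$, we obtain
$$
\limsup_{N\to\iy}\Bigl|\frac1n\sum_{i=1}^n\BE\,\chi\bigl(x_{\kappa+i}(t_N)-x_{\kappa+i}(0)\bigr)-\BE\,\chi\bigl(X_{2N}(t_N)\bigr)\Bigr|
\le Ct\Bigl(\frac{C_R}n+\frac1{\sqrt R}\Bigr).
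$$
The laws of $\kappa+i$ and $\kappa$ differ by $O(n/M)$ in total variation, so $\kappa+i$ may be replaced by $\kappa$. By Theorem \ref{thm1} and Proposition \ref{palm}, $X_{2N}(t_N)$ converges in law to $X(t)$. Let $n\to\iy$ and then $R\to\iy$. \qed

\section{The velocity correlation}

\pf{ of Theorem \ref{thm2}} The statement on the shift follows from (\ref{time}), Proposition \ref{transfer} and Theorem \ref{thm1}.

The process $H(\varphi)$ is stationary, and $H'(\varphi)$ is an independent copy of $H(\varphi)$. The function $E_j$ is Lipschitz. By first-order perturbation theory, $E_j'(u)$ is a diagonal entry of $H'$ in an eigenbasis of $H$, hence a standard Gaussian variable. So $\BE(E_\kappa(u)-E_\kappa(0))^4\le3u^4$, and second moments converge:
$$
S_N(u):=\BE\bigl(E_\kappa(u)-E_\kappa(0)\bigr)^2\longrightarrow S(u):=\BE\,X(u^2)^2 .
$$
For real $X$ one has $\int_\BR(|X-y|-|y|+X\sgn y)\,dy=X^2$, with a nonnegative integrand. Since $X(u^2)$ is symmetric, (\ref{Phi}) gives
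\begin{equation}\label{var}
S(u)=\int_\BR\bigl(\Phi_\beta(y,u^2)-|y|\bigr)\,dy .
\end{equation}

It remains to differentiate the limit twice. By Bochner's theorem, there is a symmetric probability measure $\tau_N$ with
$$
\BE\,E'_\kappa(0)E'_\kappa(u)=\int e^{i\omega u}\,d\tau_N(\omega),\qquad
\frac{S_N(u)}{u^2}=\int\Bigl(\frac{\sin(\omega u/2)}{\omega u/2}\Bigr)^2d\tau_N(\omega).
$$
On the circle, the drift of $\xi_1$ is at most $g(T_0+T_1)+|r(\xi_1)|$ in modulus. Lemma \ref{far} with $R=1$ thus gives $\limsup_N\BE|X_N(t)-B_1(t)|\le Ct$. Hence $X(t)/\sqrt t$ tends in law to a standard Gaussian variable as $t\to0$, and $\liminf_{u\to0}S(u)/u^2\ge1$ by Fatou's lemma. On the other hand,
$$
\tfrac34\limsup_{N\to\iy}\tau_N\{|\omega|>4/|u|\}\le1-S(u)/u^2 .
$$
So the $\tau_N$ are tight.

Any limit point $\tau$ satisfies $S(u)=\int4\omega^{-2}\sin^2(\omega u/2)\,d\tau$. Therefore $S$ is of class $C^2$, and $\frac12S''(u)=\int e^{i\omega u}d\tau$. This determines $\tau$. Thus $\tau_N\to\tau$ weakly, and the velocity correlation converges locally uniformly to $\frac12S''$. By (\ref{var}), this is (\ref{c}). \qed

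\section{Appendix: Pfaffian identities}

The following identities are standard \cite{deBruijn,IW,Stembridge}. In the first two, the $\ell$'s run over a lattice and the functions decay rapidly:
\begin{equation}\label{A1}
\sum_{\ell_1>\dots>\ell_N}\det\bigl[F_a(\ell_j),\ \tilde F_a(\ell_j)\bigr]_{a\le2N,\,j\le N}
=\Pf\Bigl[\sum_\ell(F_a\tilde F_b-F_b\tilde F_a)(\ell)\Bigr],
\end{equation}
\begin{equation}\label{A2}
\sum_{\ell_1>\dots>\ell_N}\Pf[\epsilon(\ell_i,\ell_j)]\,\det[F_a(\ell_j)]
=\Pf\Bigl[\sum_{\ell,\ell'}F_a(\ell)\,\epsilon(\ell,\ell')\,F_b(\ell')\Bigr],
\end{equation}
\begin{equation}\label{A3}
\Pf(A+B)=\sum_{|I|\text{ even}}(-1)^{\sum_{a\in I}a-|I|/2}\,\Pf A_I\ \Pf B_{I^c}.
\end{equation}
In (\ref{A2}), $N$ is even and $\epsilon$ is bounded and skew-symmetric.

\begin{lemma}\label{alt}
Give each of the indices $1,\dots,2r$ the type {\rm o} or {\rm e}. Let $\epsilon$ be the skew-symmetric matrix whose entry $\epsilon_{ij}$, for $i<j$, is $1$ if $(i,j)$ has type $({\rm o},{\rm e})$ and $0$ otherwise. Then $\Pf\epsilon=1$ if the types are ${\rm o,e,\dots,o,e}$, and $\Pf\epsilon=0$ otherwise.
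\end{lemma}

\pf{} Two neighbors of the same type give equal rows. If the first type is e, the first row vanishes. In the remaining case, expand along the first row. Only the entry $\epsilon_{12}$ leaves a sequence that does not start with e, and induction applies. \qed

Let $\cal H$ be a Hilbert space. Complete ${\cal H}\wedge{\cal H}$ for the norm
$$
\|\Omega\|:=\inf\Bigl\{\sum_i\|v_i\|\|w_i\|:\ \Omega=\sum_iv_i\wedge w_i\Bigr\}.
$$

\begin{lemma}\label{wedge}
For a bounded skew-symmetric bilinear form $\Theta$ on $\cal H$, the formula
$$
\Theta^{[r]}(v_1\wedge v_2,\dots,v_{2r-1}\wedge v_{2r}):=\Pf\bigl[\Theta(v_i,v_j)\bigr]_{i,j=1}^{2r}
$$
defines a symmetric $r$-linear form of norm at most $\|\Theta\|^r$. The series
$$
{\cal P}(\Theta,\Omega):=\sum_{r\ge0}\frac1{r!}\,\Theta^{[r]}(\Omega,\dots,\Omega)
$$
converges absolutely and is jointly continuous in $(\Theta,\Omega)$.
\end{lemma}

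\pf{} The Pfaffian is multilinear and alternating in the $v_i$. Gram's inequality gives $|\det[\Theta(v_i,v_j)]|\le\|\Theta\|^{2r}\prod\|v_i\|^2$, whence the bound. Each term of the series is a continuous polynomial in $(\Theta,\Omega)$, and the series converges uniformly on bounded sets. \qed

\begin{thebibliography}{99}

\bibitem{AGZ} G.W. Anderson, A. Guionnet and O. Zeitouni: {\sl An introduction to random matrices}, Cambridge Univ. Press (2010).

\bibitem{Barth} M. Barth, U. Kuhl and H.-J. St\"ockmann: {\sl Global and local level dynamics in chaotic microwave billiards}, arXiv:cond-mat/9909105 (1999).

\bibitem{Beenakker} C.W.J. Beenakker: {\sl Brownian-motion model for parametric correlations in the spectra of disordered metals}, Phys. Rev. Lett. {\bf 70}, 4126--4129 (1993).

\bibitem{BS} A. Borodin and E. Strahov: {\sl Correlation kernels for discrete symplectic and orthogonal ensembles}, Comm. Math. Phys. {\bf 286}, 933--977 (2009).

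\bibitem{BMP} P. Bourgade, K. Mody and M. Pain: {\sl Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. {\bf 390}, 1017--1079 (2022).

\bibitem{deBruijn} N.G. de Bruijn: {\sl On some multiple integrals involving determinants}, J. Indian Math. Soc. {\bf 19}, 133--151 (1955).

\bibitem{CL} E. C\'epa and D. L\'epingle: {\sl Brownian particles with electrostatic repulsion on the circle: Dyson's model for unitary random matrices revisited}, ESAIM Probab. Stat. {\bf 5}, 203--224 (2001).

\bibitem{DKM} R. Dandekar, P.L. Krapivsky and K. Mallick: {\sl Current fluctuations in the Dyson gas}, arXiv:2409.06881 (2024).

\bibitem{DG} P. Deift and D. Gioev: {\sl Random matrix theory: invariant ensembles and universality}, Courant Lecture Notes {\bf 18}, Amer. Math. Soc. (2009).

\bibitem{Dyson} F.J. Dyson: {\sl A Brownian-motion model for the eigenvalues of a random matrix}, J. Math. Phys. {\bf 3}, 1191--1198 (1962).

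\bibitem{Forrester} P.J. Forrester: {\sl Log-gases and random matrices}, Princeton Univ. Press (2010).

\bibitem{Guarneri} I. Guarneri, K. \.Zyczkowski, J. Zakrzewski, L. Molinari and G. Casati: {\sl Parametric spectral correlations of disordered systems in the Fourier domain}, Phys. Rev. E {\bf 52}, 2220 (1995).

\bibitem{Ha} Z.N.C. Ha: {\sl Exact dynamical correlation functions of Calogero--Sutherland model and one-dimensional fractional statistics}, Phys. Rev. Lett. {\bf 73}, 1574--1577 (1994).

\bibitem{IW} M. Ishikawa and M. Wakayama: {\sl Minor summation formula of Pfaffians}, Linear and Multilinear Algebra {\bf 39}, 285--305 (1995).

\bibitem{Kadell} K.W.J. Kadell: {\sl The Selberg--Jack symmetric functions}, Adv. Math. {\bf 130}, 33--102 (1997).

\bibitem{Kaneko} J. Kaneko: {\sl Selberg integrals and hypergeometric functions associated with Jack polynomials}, SIAM J. Math. Anal. {\bf 24}, 1086--1110 (1993).

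\bibitem{LPS} F. Lesage, V. Pasquier and D. Serban: {\sl Dynamical correlation functions in the Calogero--Sutherland model}, Nuclear Phys. B {\bf 435}, 585--603 (1995).

\bibitem{LZ} T.J. Lyons and W. Zheng: {\sl A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque {\bf 157--158}, 249--271 (1988).

\bibitem{Macdonald} I.G. Macdonald: {\sl Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press (1995).

\bibitem{Mehta} M.L. Mehta: {\sl Random matrices}, 3rd ed., Elsevier (2004).

\bibitem{Neretin} Yu.A. Neretin: {\sl Notes on Stein--Sahi representations and some problems of non $L^2$ harmonic analysis}, arXiv:math/0411420 (2004).

\bibitem{Olshanski} G. Olshanski: {\sl Probability measures on dual objects to compact symmetric spaces and hypergeometric identities}, Funct. Anal. Appl. {\bf 37}, 281--301 (2003).

\bibitem{OS} H. Osada and K. Suzuki: {\sl The singular Gaussian scaling limit for a tagged particle in the infinite-dimensional Dyson model at $\beta=2$}, arXiv:2611.08365 (2026).

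\bibitem{SA} B.D. Simons and B.L. Altshuler: {\sl Universal velocity correlations in disordered and chaotic systems}, Phys. Rev. Lett. {\bf 70}, 4063--4066 (1993).

\bibitem{SS1} I.E. Smolyarenko and B.D. Simons: {\sl Parametric statistics of individual energy levels in random Hamiltonians}, Phys. Rev. E {\bf 67}, 025202 (2003) (arXiv:cond-mat/0207456).

\bibitem{SS2} I.E. Smolyarenko and B.D. Simons: {\sl Parametric spectral statistics in unitary random matrix ensembles: from distribution functions to intra-level correlations}, arXiv:cond-mat/0303475 (2003).

\bibitem{Spohn} H. Spohn: {\sl Tracer dynamics in Dyson's model of interacting Brownian particles}, J. Stat. Phys. {\bf 47}, 669--679 (1987).

\bibitem{Stembridge} J.R. Stembridge: {\sl Nonintersecting paths, Pfaffians, and plane partitions}, Adv. Math. {\bf 83}, 96--131 (1990).

\bibitem{SzA} A. Szafer and B.L. Altshuler: {\sl Universal correlation in the spectra of disordered systems with an Aharonov--Bohm flux}, Phys. Rev. Lett. {\bf 70}, 587--590 (1993).

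\bibitem{Tsai} L.-C. Tsai: {\sl Infinite dimensional stochastic differential equations for Dyson's model}, Probab. Theory Related Fields {\bf 166}, 801--850 (2016).

\bibitem{Zakrzewski} J. Zakrzewski: {\sl Quantum chaos and level dynamics}, arXiv:2302.05934 (2023).

\end{thebibliography}
\end{document}
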